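# Resonant triad coefficients for two-frequency Faraday waves in a Navier–Stokes fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near the bicritical point of the Faraday problem with $m{:}n$ forcing, three-wave interactions are governed by two quadratic coefficients. Porter and Silber predicted from broken symmetries that these have opposite signs and scale as the damping to the power $(m+n-3)/2$. We derive this law from the free-surface Navier–Stokes equations, in finite and infinite depth, with an explicit prefactor and an error estimate. For every forcing ratio that admits the triad we prove that the prefactor is generically nonzero, so the exponent is sharp. Exceptions do occur: with 3:2 forcing the leading interaction vanishes at a special depth. We also show that in finite depth the sign rule generically fails on exactly one interval of forcing phases, whose width is proportional to the square root of the viscosity. For 1:2 forcing in infinite depth we find the interval in closed form, and it differs at leading order from that of the Zhang–Viñals model.

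*Keywords:* Resonant triads; Faraday waves; Navier–Stokes equations; Weak damping

## 1. Introduction

A vertically vibrated liquid layer develops standing waves once the vibration overcomes viscous loss [1]. With an applied acceleration containing two commensurate frequencies,
$$f(t)=F_me^{imt}+F_ne^{int}+c.c.,\qquad F_m=|F_m|e^{i\phi_m},\quad F_n=|F_n|e^{i\phi_n},$$
waves of two different lengths can become unstable together. At this bicritical point two waves driven by $F_m$, with wavevectors $\mathbf k_1$ and $\mathbf k_2$, may interact with a third driven by $F_n$, with wavevector $\mathbf k_3=\mathbf k_1+\mathbf k_2$. This triad produces the rhomboids observed by Arbell and Fineberg [2]. To quadratic order its amplitudes obey
$$\dot A_1=\alpha\bar A_2A_3,\qquad \dot A_2=\alpha\bar A_1A_3,\qquad \dot A_3=\beta A_1A_2. \tag{1}$$
For coprime $m$ and $n$ the real coefficients $\alpha$ and $\beta$ vanish unless $n$ is even [3], which we assume throughout. The sign of $\alpha\beta$ decides whether drifting waves are possible [4,5], and it has been linked to spatiotemporal chaos [6].

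Porter and Silber [5] used weakly broken time translation, time reversal and Hamiltonian structure to predict that $\alpha$ and $\beta$ have opposite signs and are proportional to $\gamma^N\cos\Phi$. Here $\gamma$ is the damping and
$$N=\frac{m+n-3}{2},\qquad \Phi=\frac\pi4-\frac{m\phi_n-n\phi_m}{2}.$$
Their argument assumes analytic dependence on $\gamma$. It identifies the first term that symmetry allows, but it cannot show that this term is present. They checked the prediction numerically in the quasipotential model of Zhang and Viñals [7], where they also found $\alpha\beta>0$ at $\Phi=\pi/2$. They left open what happens for the Navier–Stokes equations, particularly in finite depth.

The symmetry method was later extended to forcing with arbitrarily many frequencies [8]. Weakly nonlinear reductions of the Navier–Stokes equations were developed by Chen and Viñals [9] and, for two frequencies, by Skeldon and Guidoboni [10]. Skeldon and Porter [11] compared numerically computed Navier–Stokes coefficients with symmetry-based scalings. To our knowledge there has been no proof of the law for the Navier–Stokes equations. Nor, in either model, has the prefactor been found or shown to be nonzero for general $m{:}n$.

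We obtain three results.

1. The law holds for the Navier–Stokes equations at any depth, with an explicit prefactor (Theorem 1).
2. The prefactor is generically nonzero for every admissible ratio $m{:}n$ (Theorem 2).
3. The set of phases with $\alpha\beta>0$ is a single interval. In finite depth its width is generically of exact order $\nu^{1/2}$, where $\nu$ is the viscosity, for every admissible ratio (Theorem 3).

As in [9,10], $\alpha$ and $\beta$ are defined by the solvability condition of the weakly nonlinear expansion at fixed $\nu>0$. We then let $\nu\to0$ with $m$, $n$ and the other fluid parameters fixed.

Section 2 derives exact expressions for the coefficients and their limit. Section 3 studies the prefactor. Section 4 treats the sign of $\alpha\beta$, and Section 5 concludes. Each theorem is stated after the derivation that proves it. The boundary layer estimates are in the Appendix.

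## 2. Derivation of the Amplitude Equations

The fluid has unit density and occupies $-d<z<h(\mathbf x,t)$, with a no-slip bottom if $d<\infty$ and decay at depth if $d=\infty$. The effective gravity is $G_0-f(t)$ and the surface tension is $\Gamma$, where $G_0,\Gamma\ge0$ are not both zero. Put
$$K(k)=k\tanh kd,\qquad \Omega^2(k)=(G_0+\Gamma k^2)K(k).$$
Define $k_1$ and $k_3$ by $\Omega(k_1)=\Omega_1\equiv m/2$ and $\Omega(k_3)=\Omega_3\equiv n/2$, and write $K_j=K(k_j)$. We call the parameters *admissible* if $\kappa\equiv k_3/k_1<2$, so that the triad can be formed. The linear damping rates are of order
$$\epsilon=\nu^{1/2}\quad(d<\infty),\qquad \epsilon=\nu\quad(d=\infty).$$

### 2.1 Linear modes

Let $E$ denote the rate of strain, and let a subscript $H$ denote horizontal components. The momentum equation and the stress conditions say that
$$\int_{z<h}\big[(\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u)\cdot\mathbf v+2\nu E(\mathbf u){:}E(\mathbf v)\big]+\int\Pi\,(v_z-\mathbf v_H\cdot\nabla h)\big|_{z=h}=0 \tag{2}$$
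for all solenoidal $\mathbf v$ vanishing at the bottom. Horizontal integrals are averages, and
$$\Pi=(G_0-f)h-\Gamma\nabla\cdot\frac{\nabla h}{\sqrt{1+|\nabla h|^2}}.$$
To second order the kinematic condition is
$$u_z=\partial_th+\nabla\cdot(h\mathbf u_H)\quad\text{at } z=0. \tag{3}$$

We treat the linear problem in the manner of Kumar and Tuckerman [12]. For $\lambda=i\omega$ let $q^2=k^2+\lambda/\nu$ with $\operatorname{Re}q>0$, and let $\psi(z)$ solve
$$(\partial_z^2-k^2)(\partial_z^2-q^2)\psi=0,\qquad \psi(-d)=\psi'(-d)=0,\quad \psi(0)=1,\quad \psi''(0)=-k^2.$$
The field $\mathbf V_{\mathbf k,\lambda}=(i\mathbf k\psi'/k^2,\psi)e^{i\mathbf k\cdot\mathbf x}$ is an oscillatory Stokes flow. At $z=0$ its tangential stress vanishes and its normal stress has amplitude
$$Z=k^{-2}\big[(\lambda+3\nu k^2)\psi'(0)-\nu\psi'''(0)\big].$$
For any solenoidal $\mathbf u$ vanishing at the bottom, integration by parts gives
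$$\int_{z<0}\big[\lambda\,\mathbf u\cdot\mathbf V_{-\mathbf k,\lambda}+2\nu E(\mathbf u){:}E(\mathbf V_{-\mathbf k,\lambda})\big]=Z\int u_z|_{z=0}\,e^{-i\mathbf k\cdot\mathbf x}. \tag{4}$$

A neutral mode has surface height $\sum_\omega h_\omega e^{i\omega t+i\mathbf k\cdot\mathbf x}$ and velocity $\sum_\omega\lambda h_\omega\mathbf V_{\mathbf k,\lambda}e^{i\omega t}$. It satisfies $\Pi_\omega=-\lambda Zh_\omega$, that is,
$$D(k,\omega)h_\omega=(fh)_\omega,\qquad D=G_0+\Gamma k^2+\lambda Z. \tag{5}$$
Here $\omega\in\mathbb Z+\frac12$ for modes 1 and 2, and $\omega\in\mathbb Z$ for mode 3. The adjoint mode $\eta$ solves (5) with $\bar D$ in place of $D$. We denote the real temporal profiles of the critical modes by $h_1=h_2$ and $h_3$, and their adjoints by $\eta_1$ and $\eta_3$.

### 2.2 Reduction to standing wave equations

Expand (2) about $z=0$ and take $\mathbf v=\sum_\omega\bar\eta_\omega\mathbf V_{-\mathbf k,i\omega}e^{-i\omega t}$. By (3), (4) and the adjoint equation, the unknown second-order fields drop out. The slow derivative $\dot A_j$ appears with the factor
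$$W_j=\sum_\omega\bar\eta_{j,\omega}h_{j,\omega}\Big(Z+\lambda\int(\psi^2+\psi'^2/k^2)\,dz\Big).$$
The quadratic terms are
$$\int_{z<0}(\mathbf u\cdot\nabla\mathbf u)\cdot\mathbf v+\int_{z=0}h\big[\partial_t\mathbf u\cdot\mathbf v+2\nu E(\mathbf u){:}E(\mathbf v)+\mathbf v_H\cdot\nabla\Pi\big],$$
together with $Z$ times the projection of $\nabla\cdot(h\mathbf u_H)$, which comes from (3) and (4).

Consider two Fourier components $a$ and $b$ of unit height. They force the component $c$ with $\mathbf k_c=\mathbf k_a+\mathbf k_b$ and $\lambda_c=\lambda_a+\lambda_b$. Write $p_{ab}=\mathbf k_a\cdot\mathbf k_b$, and so on, and $s=\psi'(0)/k^2$. Splitting the advection into a gradient and a vorticity term, we find that the pair contributes
$$Q=\lambda_a\lambda_b\,(1-p_{ab}s_as_b+I_{ab}+I_{ba})+S_a+S_b, \tag{6}$$
where
$$I_{ab}=\int\frac{\psi_b''-k_b^2\psi_b}{k_b^2}\Big(\frac{p_{bc}}{k_c^2}\psi_a\psi_c'+\frac{p_{ab}}{k_a^2}\psi_a'\psi_c\Big)dz,$$
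$$S_b=\lambda_b^2+\lambda_bp_{bc}\big[s_c(\lambda_bs_b-Z_b)-s_bZ_c\big]+2\nu\lambda_bs_bs_c\,(p_{bc}^2+k_b^2k_c^2).$$
Hence, exactly,
$$\alpha=-T_1/W_1,\qquad \beta=-T_3/W_3,$$
$$T_1=\sum Q\,\eta_{1,\omega_1}h_{1,\omega_2}h_{3,\omega_3},\qquad T_3=\sum Q\,h_{1,\omega_1}h_{1,\omega_2}\eta_{3,\omega_3}. \tag{7}$$
The sums run over $\omega_1+\omega_2+\omega_3=0$. The input wavevectors are $(-\mathbf k_2,\mathbf k_3)$ in $T_1$ and $(\mathbf k_1,\mathbf k_2)$ in $T_3$.

Setting $\nu=0$, $s=1/K$, $Z=\lambda/K$ and $I=0$ in (6) gives the same expression in both cases:
$$Q^0=C_{12}\,\omega_1\omega_2-C_{13}\,\omega_3^2,\qquad C_{12}=1+\frac{k_3^2-2k_1^2}{2K_1^2},\quad C_{13}=1-\frac{k_3^2}{2K_1K_3}. \tag{8}$$
This is the cubic kernel of the water wave Hamiltonian [13].

The Appendix proves the following estimates. They are locally uniform in the wavenumbers and may be differentiated with respect to them.

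* **(E1)** $D=(\Omega^2(k)-\omega^2)/K+\epsilon\tilde D$, where $\tilde D$ is smooth in $(k,\sqrt\nu)$ up to $\nu=0$, and $\tilde D$ and its derivatives are $O(\omega^2)$. Its value at $\nu=0$ is
$$D^1=\lambda^{3/2}/\sinh^2kd\quad(d<\infty),\qquad D^1=4k\lambda\quad(d=\infty).$$
* **(E2)** The integral in $W_j$ is bounded, and equals $1/K+O(\epsilon)$ for $\omega\ne0$.
* **(E3)** $|Q-Q^0|\le C\sqrt\nu\,(1+|\lambda_a|+|\lambda_b|)^2$ for all frequencies, including zero.
* **(E4)** For fixed nonzero $\lambda_a,\lambda_b,\lambda_c$, we have $Q=Q^0+\epsilon Q^1+O(\epsilon\sqrt\nu)$. Here $Q^1$ is rational in the three wavenumbers and the three quantities $e^{kd}$, with no poles for positive $k$ and $d$. For $d=\infty$ it is given by (A.3).

The damping terms in (E1) are well known; see [14].

### 2.3 Weak damping: $\nu\ll1$

#### 2.3.1 The bicritical point

Let $k$ be near $k_j$ and let $F_m,F_n=O(\epsilon)$. By (E1), $|D|\ge\text{const}\,(1+\omega^2)$ for $\omega\neq\pm\Omega_j$. Let $\mathcal G$ multiply these Fourier components by $1/D$ and annihilate the two resonant ones. The nonresonant equations in (5) are solved by
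$$h=\sum_{p\ge0}(\mathcal Gf)^p\,(c\,e^{i\Omega_jt}+\bar c\,e^{-i\Omega_jt}). \tag{9}$$
In the norm $\sum(1+\omega^2)|h_\omega|$ the operator $\mathcal Gf$ is $O(\epsilon)$, so the series converges geometrically. Its $p$th term is a sum over paths in frequency with $p$ steps of size $\pm m$ or $\pm n$.

The resonant equations reduce to $\mathcal D_jc=\mathcal F_j\bar c$, where
$$\mathcal D_j=D(k,\Omega_j)+O(\epsilon^2),\qquad \mathcal F_1=F_m+O(\epsilon^2),\qquad \mathcal F_3=F_n+O(\epsilon^2).$$
This elimination commutes with taking adjoints, so the resonant coefficient $c^\dagger$ of $\eta$ obeys $\bar{\mathcal D}_jc^\dagger=\mathcal F_j\overline{c^\dagger}$.

At the bicritical point both neutral curves are at their minima. Thus $|\mathcal D_j|^2-|\mathcal F_j|^2$ and its $k$-derivative vanish for $j=1,3$. Put $k=k_j+\epsilon\xi_j$, $|F_m|=\epsilon\hat F_1$ and $|F_n|=\epsilon\hat F_3$. Then $\epsilon^{-2}(|\mathcal D_j|^2-|\mathcal F_j|^2)$ is smooth in $\sqrt\nu$, and at $\nu=0$ it equals
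$$(\Lambda_j\xi_j+\operatorname{Re}D^1)^2+(\operatorname{Im}D^1)^2-\hat F_j^2,\qquad \Lambda_j=2\Gamma k_j+\Omega_j^2\frac{K'(k_j)}{K_j^2}>0.$$
The four limiting equations have a unique, nondegenerate solution with $\hat F_j>0$. By the implicit function theorem it continues smoothly in $\sqrt\nu$ and the phases, with
$$\hat F_j=\operatorname{Im}D^1(k_j,\Omega_j)+O(\sqrt\nu). \tag{10}$$

Write $\arg\mathcal D_j=\chi_j=\pi/2+\theta_j$. The minimum condition reads $\operatorname{Re}(e^{-i\chi_j}\partial_k\mathcal D_j)=\partial_k|\mathcal F_j|=O(\epsilon^2)$. Therefore
$$\theta_j=\epsilon\hat\theta_j+O(\epsilon\sqrt\nu),\qquad \hat\theta_j=\Lambda_j^{-1}\operatorname{Im}\partial_kD^1(k_j,\Omega_j). \tag{11}$$
We normalize the modes by
$$c_j=e^{i(\arg\mathcal F_j-\chi_j)/2},\qquad c_j^\dagger=e^{i(\arg\mathcal F_j+\chi_j)/2},$$
choosing $\arg\mathcal F_1$ near $\phi_m$ and $\arg\mathcal F_3$ near $\phi_n$. Then (E1) and (E2) give
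$$W_j=4\Omega_j/K_j+O(\epsilon). \tag{12}$$

#### 2.3.2 The resonant terms

Insert (9) and its adjoint version into (7). The following count is the temporal resonance argument of [5]. Suppose that the three paths start at $\varepsilon_1m/2$, $\varepsilon_2m/2$ and $\varepsilon_3n/2$, with each $\varepsilon_j=\pm1$, and that their steps add up to $am+bn$. The final frequencies must sum to zero. Since $m$ is coprime to $n/2$, this forces
$$a+\tfrac12(\varepsilon_1+\varepsilon_2)=\tfrac12pn,\qquad 2b+\varepsilon_3=-pm$$
for some odd integer $p$. Hence
$$|a|\ge R\equiv\frac{n-2}2,\qquad |b|\ge L\equiv\frac{m-1}2,$$
and at least $R+L=N$ steps are needed. Exactly $N$ steps suffice only when $p=\varepsilon_1=\varepsilon_2=-\varepsilon_3$. Up to complex conjugation, the paths then start at $(m/2,m/2,-n/2)$ and share $R$ steps $+m$ and $L$ steps $-n$. By (E3) and the convergence of (9), the terms with at least $N'$ steps sum to $O(\epsilon^{N'})$ for each $N'$.

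Define the inviscid path sums by $y_{00}=x_{00}=1$ and
$$y_{rl}=\frac{y_{r-1,l}+y_{r,l-1}}{m^2/4-(m/2+rm-ln)^2},\qquad x_{rl}=\frac{x_{r-1,l}+x_{r,l-1}}{n^2/4-(-n/2+rm-ln)^2}, \tag{13}$$
where entries with a negative index are zero. Since $rm-ln\equiv(r+l)m \pmod{m+n}$, a denominator can vanish only if $r+l\equiv0$ or $-1\pmod{m+n}$. This does not happen for $1\le r+l\le N$. Now set
$$P=\sum\Big(\frac{K_3}{K_1}\Big)^{r_3+l_3}y_{r_1l_1}\,y_{r_2l_2}\,x_{r_3l_3}\,\big(C_{12}\,\omega_1\omega_2-C_{13}\,\omega_3^2\big). \tag{14}$$
The sum is over nonnegative indices with $\sum r_j=R$ and $\sum l_j=L$. The frequencies are $\omega_j=m/2+r_jm-l_jn$ for $j=1,2$, and $\omega_3=-\omega_1-\omega_2$. None of them is zero, so (E4) applies.

The $N$-step terms in $T_1$ carry the factor $c_1^\dagger c_1\bar c_3F_m^R\bar F_n^L$, and those in $T_3$ carry $c_1^2\overline{c_3^\dagger}F_m^R\bar F_n^L$. Put
$$M=K_1^N|F_m|^R|F_n|^L,\qquad \vartheta=(\arg\mathcal F_1-\phi_m)-\tfrac12(\arg\mathcal F_3-\phi_n)=O(\epsilon).$$
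Evaluating the phases gives
$$\frac{T_1}{2M}=P\cos\!\big(\Phi+\vartheta+\tfrac12\theta_3\big)+O(\epsilon),\qquad \frac{T_3}{2M}=-P\cos\!\big(\Phi+\vartheta-\theta_1-\tfrac12\theta_3\big)+O(\epsilon). \tag{15}$$
The remainders may be differentiated in $\Phi$, because $\xi_j$, $\hat F_j$, $\theta_j/\epsilon$ and $\vartheta/\epsilon$ are smooth and (E1)–(E4) may be differentiated in $k$. Together with (12), this proves the first result.

**Theorem 1.** *For admissible parameters and $0<d\le\infty$, the Navier–Stokes coefficients at the bicritical point satisfy*
$$\alpha=-\frac{K_1}{m}M\,[P\cos\Phi+O(\epsilon)],\qquad \beta=\frac{K_3}{n}M\,[P\cos\Phi+O(\epsilon)]$$
*as $\nu\to0$. Here $P$ is the finite sum (14), and $M$ is of exact order $\epsilon^N$ by (10). The remainders and their $\Phi$-derivatives are $O(\epsilon)$ uniformly in $\Phi$.*

When $P\cos\Phi\ne0$ it follows that $\beta/\alpha\to-mK_3/(nK_1)$. In infinite depth this agrees with the Hamiltonian normalization found in [8].

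## 3. The leading coefficient

The exponent $N$ is sharp precisely when $P\ne0$. The denominators in (13) take both signs, so cancellation between paths has to be excluded.

For $d=\infty$ we have $C_{12}=\kappa^2/2$, $C_{13}=1-\kappa/2$ and $K_3/K_1=\kappa$. Thus $P$ is a polynomial in $\kappa$:
$$P=\frac{m^2}{8}\,x_{RL}\,\kappa^{N+2}+\text{lower powers}. \tag{16}$$
We will show that $x_{RL}\neq0$.

First note that $\Omega(k)/k^2$ is strictly decreasing at every depth. Admissibility therefore gives $\Omega_3<\Omega(2k_1)<4\Omega_1$, that is, $n<4m$.

### 3.1 Absence of cancellation

Divide all frequencies by $m+n$ and put
$$\sigma=\frac{n}{2(m+n)}<\frac25,\qquad \mu=1-2\sigma,\qquad e(\omega)=\omega^2-\sigma^2.$$
The entries $x_{rl}$ on the *level* $\tau=r+l$ have frequencies $\omega=-\sigma+\tau\mu-l$, which lie in a translate of $\mathbb Z$. Set $X_\tau(\omega)=(-1)^\tau(m+n)^{2\tau}x_{rl}$, extended by zero to the whole translate. Then (13) becomes
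$$X_{\tau+1}(\omega+\mu)=\frac{\Sigma(\omega)}{e(\omega+\mu)},\qquad \Sigma(\omega)=X_\tau(\omega)+X_\tau(\omega+1). \tag{17}$$

We need the inequality
$$4|e(\omega)|\le e(\omega+p)\qquad\text{for } -\sigma<\omega<1-\sigma,\quad p=1,2,\dots \tag{18}$$
It suffices to take $p=1$. Where $e(\omega)\le0$, use
$$e(\omega+1)+4e(\omega)=5(\omega+\tfrac15)^2+\tfrac45-5\sigma^2\ge0.$$
Where $e(\omega)>0$ we have $0<\omega<1$, and
$$e(\omega+1)-4e(\omega)=(1-\omega)(1+3\omega)+3\sigma^2>0.$$
Since $e$ is even, the reflected inequality also holds. The constants $\frac14$ and $\frac12$ play the same roles below as in Worpitzky's theorem on continued fractions.

Call a frequency *central* if $|\omega|<1-\sigma$. For $1\le\tau\le N$ no frequency is congruent to $\pm\sigma$ modulo 1, by the remark after (13). Each such level is therefore of one of two types.

* Type I has one central point. It lies in $(-\sigma,\sigma)$, where $e<0$.
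* Type II has two adjacent central points, and $e>0$ at both.

We count level 0 as type I, with central point $-\sigma$. Let $\omega^-\le\omega^+$ be the lowest and highest central points of a level. We claim that for $0\le\tau\le N$:

* (a) the central values of $X_\tau$ are nonzero and have a common sign;
* (b) $|X_\tau(\omega^\pm\pm p)|\le\frac12|X_\tau(\omega^\pm)|$ for all $p\ge1$;
* (c) on a type I level, $X_\tau(\omega^--1)X_\tau(\omega^-)\le0$.

These statements are trivial for $\tau=0$. Assume them on a level $\tau<N$. By linearity we may suppose that $X^\pm\equiv X_\tau(\omega^\pm)>0$.

If the level is of type I, then (b) gives $\Sigma(\omega^-)\ge X^-/2$. For $p\ge1$, (b) and (c) give $|\Sigma(\omega^-\pm p)|\le X^-$.

If it is of type II, then $\Sigma(\omega^-)=X^-+X^+$, and (b) gives $|\Sigma(\omega^-\pm p)|\le\frac32X^\pm$.

In either case, for all $p\geq1$,
$$\Sigma(\omega^-)>0,\qquad |\Sigma(\omega^-\pm p)|\le2\,\Sigma(\omega^-). \tag{19}$$
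Also, by (b),
$$\Sigma(\omega^--1)\ge X^-/2,\qquad |\Sigma(\omega^--1-p)|\le X^-\le2\,\Sigma(\omega^--1). \tag{20}$$

Since $\sigma-1<\omega^-<\sigma$, the highest central point of the next level is $\omega^-+\mu$. The lowest is the same point if that level is of type I, and is $\omega^-+\mu-1$ otherwise.

The sums $\Sigma(\omega^-)$ and $\Sigma(\omega^--1)$ are both positive, so (17) and the signs of $e$ give (a) and (c) on the next level. For (b), multiply the factor $\frac14$ from (18) by the factor 2 from (19). For the lower tail of a type II level use (20) in place of (19). This completes the induction.

The entry $x_{RL}$ has frequency $-\mu$, which is central. By (a), $x_{RL}\ne0$.

In finite depth, $P$ is real analytic in $(\kappa,k_1d)\in(0,\infty)^2$ and tends to (16) as $k_1d\to\infty$. It is therefore not identically zero, and its zero set has measure zero. These two variables parametrize the problem up to the unit of length, because the equations $G_0+\Gamma k_j^2=\Omega_j^2/K_j$ determine $G_0$ and $\Gamma$.

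**Theorem 2.** *Let $m{:}n$ be any admissible ratio. In infinite depth, $P$ is a polynomial in $\kappa$ of degree exactly $N+2$, so it has at most $N+2$ zeros. In finite depth, $P\ne0$ for almost every $(\kappa,k_1d)$. Whenever $P\cos\Phi\ne0$, both $\alpha$ and $\beta$ are of exact order*
$$\nu^{(m+n-3)/2}\quad(d=\infty),\qquad \nu^{(m+n-3)/4}\quad(d<\infty).$$

### 3.2 Low forcing ratios

For the two lowest ratios, (14) gives
$$P_{1:2}=\tfrac14C_{12}-C_{13},\qquad P_{3:2}=-\tfrac34C_{12}-C_{13}-\frac{9K_3}{32K_1}\,(C_{12}-4C_{13}).$$

Consider 3:2 forcing with $G_0$ and $\Gamma$ fixed. Here $\kappa<1$, so the triad exists at every depth. In infinite depth,
$$P_{3:2}=-1+\tfrac{13}8\kappa-\tfrac{15}{16}\kappa^2-\tfrac9{64}\kappa^3<0,$$
since the quadratic part has negative discriminant. As $d\to0$ we have $k_jd\to0$ and $K_j\sim k_j^2d$, so
$$(k_1d)^2P_{3:2}=\tfrac54-\tfrac{21}{32}\kappa^2-\tfrac9{64}\kappa^4+o(1)>0.$$
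By continuity, $P_{3:2}$ vanishes at some finite depth. There $\alpha$ and $\beta$ are $O(\epsilon^{N+1})$ for *every* forcing phase. The exceptional set in Theorem 2 therefore cannot be removed.

## 4. Dynamics

Write $A_j=r_je^{i\zeta_j}$ and $\zeta=\zeta_3-\zeta_1-\zeta_2$. With or without the linear and cubic terms, the triad equations imply [4,5]
$$\dot\zeta=-\Big(\beta\frac{r_1r_2}{r_3}+\alpha\frac{r_2r_3}{r_1}+\alpha\frac{r_1r_3}{r_2}\Big)\sin\zeta.$$
A steadily drifting triad has constant $\zeta$ with $\sin\zeta\ne0$, which is impossible when $\alpha\beta>0$. We now locate the phases at which this obstruction occurs. A shift of $\Phi$ by $\pi$ amounts to a time translation, so we work modulo $\pi$.

### 4.1 The interval of equal signs

Suppose that $P\ne0$. By the derivative estimate in Theorem 1, each of $\alpha$ and $\beta$ has exactly one zero, and it is simple. Write these zeros as $\pi/2+\varphi_\alpha$ and $\pi/2+\varphi_\beta$, with $\varphi_\alpha,\varphi_\beta=O(\epsilon)$. Then $\alpha\beta>0$ exactly between them, and it remains to decide whether they differ.

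Put $\Phi=\pi/2+\varphi$ with $\varphi=O(\epsilon)$, and carry (15) one order further:
$$\begin{aligned}
T_1/2M&=-P\,(\varphi+\vartheta+\tfrac12\theta_3)+\epsilon E_\alpha+O(\epsilon\sqrt\nu),\\
T_3/2M&=P\,(\varphi+\vartheta-\theta_1-\tfrac12\theta_3)+\epsilon E_\beta+O(\epsilon\sqrt\nu).
\end{aligned} \tag{21}$$
The numbers $E_\alpha$ and $E_\beta$ collect two finite sets of terms:

* the imaginary corrections that $D^1$ and $Q^1$ make to the $N$-step sums;
* the $(N+1)$-step terms, evaluated with the inviscid $D$, the kernel $Q^0$ and the amplitudes (10).

The $O(\epsilon)$ shifts of the critical wavenumbers do not contribute. They change the $N$-step sums by a real $O(\epsilon)$ amount, which is multiplied by a cosine of size $O(\epsilon)$. From (21),
$$\varphi_\alpha-\varphi_\beta=\epsilon w+O(\epsilon\sqrt\nu),\qquad w=\frac{E_\alpha+E_\beta}{P}-\hat\theta_1-\hat\theta_3. \tag{22}$$
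We show that $w$ is generically nonzero without evaluating $E_\alpha+E_\beta$. From now on we choose the unit of length so that $k_1=1$.

*Finite depth.* By (E1) and (E4), $P$, $E_\alpha$ and $E_\beta$ are rational functions of $\kappa$, $e^d$ and $e^{\kappa d}$. So is $\Gamma=(\Omega_3^2/K_3-\Omega_1^2/K_1)/(\kappa^2-1)$. In contrast, (11) contains $d$ itself:
$$-\hat\theta_j=\frac{g_j\,d}{a_j+b_j\,d},$$
$$g_j=\frac{\sqrt2\,\Omega_j^{3/2}\cosh k_jd}{\sinh^3k_jd},\qquad a_j=2\Gamma k_j+\frac{\Omega_j^2}{k_jK_j},\qquad b_j=\frac{\Omega_j^2}{k_j\sinh^2k_jd}.$$
The coefficients $g_j$, $a_j$ and $b_j$ are positive.

Suppose that the analytic function $Pw$ vanished on a set of admissible parameters of positive measure. It would then vanish on an open set. In that set choose a point $(\kappa,d_0)$ with $P\ne0$ and $\kappa$ rational, with denominator $p_0$. For this $\kappa$, $w$ is meromorphic in $d$ and vanishes on an interval, so it vanishes identically.

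The shifts $d_0\mapsto d_0+2\pi i\,p_0p$, with $p\in\mathbb Z$, leave $e^d$ and $e^{\kappa d}$ unchanged. Hence the rational function
$$z\mapsto\frac{E_\alpha+E_\beta}{P}+\sum_{j=1,3}\frac{g_jz}{a_j+b_jz},$$
with coefficients frozen at $d_0$, has infinitely many zeros. But it is strictly increasing for $z>0$, which is a contradiction.

*Infinite depth.* By (E1) and (A.3), $E_\alpha$ and $E_\beta$ are Laurent polynomials in $\kappa$. Equation (11) gives
$$\hat\theta_1=\frac{8m\,\kappa(\kappa^2-1)}{m^2\kappa^3-3m^2\kappa+2n^2},\qquad \hat\theta_3=\frac{8n\,\kappa^2(\kappa^2-1)}{3n^2\kappa^2-2m^2\kappa^3-n^2}.$$
Because $m\ne n$, both denominators have simple roots, none equal to $0$ or $\pm1$. They have no common root, since eliminating $n^2/m^2$ between them gives $(\kappa^2-1)^2=0$. So $\hat\theta_1+\hat\theta_3$ has six distinct nonzero poles.

If $m+n\le9$, then $P$ has degree $N+2\le5$, and the first term of $w$ cannot cancel all six. Thus $w$ is a nonzero rational function.

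**Theorem 3.** *Let $P\ne0$ and let $\nu$ be small. Modulo $\pi$, the phases with $\alpha\beta>0$ form a single, possibly empty, interval within $O(\epsilon)$ of $\pi/2$. Its width is $\epsilon|w|+O(\epsilon\sqrt\nu)$.*

1. *In finite depth, $w\ne0$ for every admissible ratio and almost all admissible $(\kappa,k_1d)$. The width is then of exact order $\nu^{1/2}$.*
2. *In infinite depth with $m+n\le9$, $w\ne0$ for all but finitely many $\kappa$. The width is then of exact order $\nu$.*

The second case includes 1:2, 3:2 and 5:4, the ratios for which [5] reports experimental observations of the triad.

### 4.2 An explicit example: 1:2 forcing in infinite depth

Here $2^{2/3}\le\kappa<2$, $M=1$ and $P=\kappa^2/8+\kappa/2-1\in(0,\frac12)$. Take $\phi_m=0$. At $\Phi=\pi/2$ we have, to leading order,
$$F_1=2\nu,\quad F_2=-4i\kappa\nu,\quad c_1=e^{-i\pi/4},\quad c_1^\dagger=e^{i\pi/4},\quad c_3=-i,\quad c_3^\dagger=1.$$
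The inviscid values $D(1,\pm\frac32)=-2$ and $D(\kappa,0)=1/\kappa$ give $\mathcal F_1\simeq F_1-\bar F_1F_2$ and $\mathcal F_3\simeq F_2+\kappa F_1^2$. Hence $\vartheta\simeq(4\kappa-\frac12)\nu$.

*Terms with no steps.* At frequencies $(\frac12,\frac12,-1)$, formula (A.3) gives $Q^1=iQ_\alpha$ in $T_1$ and $Q^1=iQ_\beta$ in $T_3$, where
$$Q_\alpha=-2\kappa-\kappa^2+\tfrac52\kappa^3+\tfrac14\kappa^4,\qquad Q_\beta=-2\kappa+3\kappa^2-\tfrac12\kappa^3.$$
These contribute $-Q_\alpha$ to $E_\alpha$ and $+Q_\beta$ to $E_\beta$.

*Terms with one step.* Up to conjugation and interchange of modes 1 and 2, there are two frequency triples.

* At $(\frac32,-\frac12,-1)$ the kernel is $Q^0=-H$, with $H=1-\kappa/2+3\kappa^2/8$. A mode with resonant coefficient $c$ has the component $-\frac12(F_1c+F_2\bar c)$ at frequency $\frac32$. These terms contribute $4\kappa H$ to $E_\alpha$ and $(2+4\kappa)H$ to $E_\beta$.
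* At $(\frac12,-\frac12,0)$ the kernel is $Q^0=-\kappa^2/8$. To this order $h_{3,0}=0$ and $\eta_{3,0}=4\kappa\nu$. These terms contribute $-\kappa^3/2$ to $E_\beta$ only.

Adding the contributions,
$$E_\alpha=6\kappa-\kappa^2-\kappa^3-\tfrac14\kappa^4,\qquad E_\beta=2+\kappa+\tfrac74\kappa^2+\tfrac12\kappa^3.$$
With errors $O(\sqrt\nu)$, the ends of the interval are
$$\frac{\varphi_\alpha}\nu=\frac12-4\kappa-\frac{\hat\theta_3}2+\frac{E_\alpha}P,\qquad \frac{\varphi_\beta}\nu=\frac12-4\kappa+\hat\theta_1+\frac{\hat\theta_3}2-\frac{E_\beta}P. \tag{23}$$

In this example there are no exceptional values of $\kappa$. The sum $E_\alpha+E_\beta$ is concave on $[\frac32,2]$ and is at least 11 at both ends. Also $\Gamma=(4-\kappa)/(4\kappa^3-4\kappa)\ge\frac1{12}$, so
$$\hat\theta_1=\frac8{1+8\Gamma}\le\frac{24}5,\qquad \hat\theta_3=\frac{4\kappa^2}{1+2\Gamma\kappa^3}\le\frac{48}7.$$
Therefore $w\ge22-\frac{24}5-\frac{48}7>10$ throughout the admissible range.

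For $\kappa\ge\frac74$ we have $E_\alpha<0$, and hence $\varphi_\beta<\varphi_\alpha<0$. In that range the interval misses $\Phi=\pi/2$.

It is instructive to compare this with the Zhang–Viñals model. That model adds $2\nu\nabla^2$ to both of Hamilton's equations for $h$ and the surface potential. It has the same $D^1$. Its kernel is $Q^0$ in the form $C_{12}\omega_1\omega_2+C_{13}\omega_3(\omega_1+\omega_2)$, with $i\omega$ replaced by $i\omega+2\nu k^2$ for a direct mode and by $i\omega-2\nu k^2$ for the adjoint. The derivation of Theorems 1 and 2 applies to it with the same $P$, but now
$$Q_\alpha=\kappa^3-2\kappa^2,\qquad Q_\beta=4-2\kappa+\kappa^2-\kappa^3.$$
Substituting $\kappa=1.9$, roughly the value in the 1:2 bifurcation example of [5], gives the following intervals as $\nu\to0$.

| Equations | Range of $(\Phi-\pi/2)/\nu$ with $\alpha\beta>0$ |
|---|---|
| Zhang–Viñals | about $(-17,\ 17)$ |
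| Navier–Stokes | about $(-34,\ -16)$ |

The first row is consistent with the equal signs found numerically in [5] at $\Phi=\pi/2$. The second shows that, for sufficiently small viscosity, the Navier–Stokes coefficients have opposite signs at that phase.

## 5. Conclusions

The scaling law of Porter and Silber holds for the Navier–Stokes equations in finite and infinite depth, provided the damping is measured by $\epsilon$. No analyticity in the damping is needed. The prefactor is the finite sum (14), and it is generically nonzero for every forcing ratio that permits the triad.

Two effects go beyond what symmetry predicts. First, the depth can be tuned to remove the leading 3:2 interaction at all phases. Second, the Hamiltonian sign rule fails on a narrow interval of phases, where drifting triads cannot exist. The position of that interval depends on nonlinear viscous terms that the quasipotential model omits.

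The results are asymptotic for fixed $m$ and $n$, and they assume a clean, laterally unbounded surface. We have not treated the cubic coefficients. In infinite depth with $m+n>9$ we have shown only that the interval has width $O(\nu)$, and not that it is nonempty.

## Appendix

### A.1 Uniform estimates

Let $d<\infty$ and $|\omega|\ge\frac12$. Then $|q|^{-1}\le\sqrt{\nu/|\omega|}$ and $\operatorname{Re}q\ge|q|/\sqrt2$. With $y=z+d$, write
$$\psi=\Psi-\frac{2k^2}{q^2}b_1e^{qz}+\frac{b_2}{q}e^{-qy},\qquad \Psi=b_3\sinh ky+b_4\cosh ky.$$
Apart from terms that are exponentially small in $|q|$, the boundary conditions are
$$b_4=-b_2/q,\qquad b_2=kb_3,\qquad \Psi(0)=1+2k^2b_1/q^2=(1+k^2/q^2)\,b_1.$$
At $1/q=0$ this linear system is nonsingular, with solution $b_1=1$, $b_2=k/\sinh kd$, $b_3=1/\sinh kd$ and $b_4=0$.

Now $1/q=\sqrt\nu\,(\lambda+\nu k^2)^{-1/2}$, and the exponentially small terms vanish to all orders in $\sqrt\nu$. So the coefficients are smooth in $(k,\sqrt\nu)$, with derivatives bounded uniformly in $\omega$. Using $Z=\lambda\Psi'(0)/k^2+2\nu\psi'(0)$, we obtain
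$$s=\frac1K+\frac{\sinh^{-2}kd-2}{q}+O(q^{-2}),\qquad \frac Z\lambda=\frac1K+\frac{\sinh^{-2}kd}{q}+O(q^{-2}). \tag{A.1}$$
This gives (E1). The functions $\psi$ and $\psi'$ are bounded and differ from their inviscid limits by $O(1/q)$ in $L^1$, which gives (E2).

For $\omega=0$, $\psi$ is the steady Stokes profile and does not depend on $\nu$. In that case $s=O(1)$, $Z=O(\nu)$ and $\tilde D=0$.

At every frequency $|\psi'|\le C$, and hence $|\psi|\le Cy$. For $\lambda_b\ne0$ it follows that
$$|I_{ab}|\le C\int\big(|e^{q_bz}|+|q_b|\,y\,|e^{-q_by}|\big)\,dz\le C'/|q_b|.$$
If $\lambda_a\lambda_b=0$, the integrals do not enter (6). The factor $s_c$ is always multiplied by $\lambda_bs_b-Z_b$ or by $\nu$, so its value at $\lambda_c=0$ does not affect the limit. This proves (E3).

For fixed nonzero frequencies, with error $O(\nu)$,
$$I_{ab}=-\frac2{q_b}\Big(\frac{p_{ab}}{K_a}+\frac{p_{bc}}{K_c}\Big)+\frac{q_b\int_0^\infty e^{-q_by}\big(p_{bc}\frac{k_a}{k_c}Y_aY_c'+p_{ab}\frac{k_c}{k_a}Y_a'Y_c\big)\,dy}{k_b\sinh k_ad\,\sinh k_bd\,\sinh k_cd},$$
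where $Y=y-(1-e^{-qy})/q$. Replace $q$ by $\sqrt{\lambda/\nu}$ and rescale $y$ by $\sqrt\nu$. The two integrals of $Y_aY_c'$ and $Y_a'Y_c$, multiplied by $q_b$, become $\sqrt\nu$ times constants that depend only on the frequencies. Together with (A.1), this proves (E4) for $d<\infty$.

Since $\partial_kq=k/q$, differentiation in $k$ preserves all of these bounds.

### A.2 Infinite depth

For $d=\infty$ and $\lambda\neq0$ we have exactly
$$\psi=e^{kz}+\frac{2\nu k^2}{\lambda}(e^{kz}-e^{qz}),\qquad \frac{\psi''-k^2\psi}{k^2}=-2e^{qz},$$
$$s=\frac1k-\frac2{q+k},\qquad Z=\frac\lambda k+4\nu k-\frac{4\nu k^2}{q+k}.$$
For $\lambda=0$, $\psi=(1-kz)e^{kz}$. Estimates (E1)–(E3) follow as before, the $L^1$ errors in (E2) now being $O(\nu)$.

For (E4), put $U_b=p_{ab}/k_a+p_{bc}/k_c$. With errors $O(\nu^{3/2})$,
$$s=\frac1k-\frac2q+\frac{2k}{q^2},\qquad Z=\frac\lambda k+4\nu k,\qquad \lambda s-Z=-\frac{2\lambda}q-2\nu k,$$
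$$I_{ab}=-2U_b\Big(\frac1{q_b}-\frac{k_a+k_c}{q_b^2}\Big)+\frac{4p_{bc}}{q_c(q_b+q_c)}+\frac{4p_{ab}}{q_a(q_a+q_b)}. \tag{A.2}$$
Substitute these into (6).

At order $\sqrt\nu$, the coefficient of $2\lambda_a\lambda_b/q_b$ is $p_{ab}/k_a-U_b+p_{bc}/k_c=0$. The same holds with $a$ and $b$ interchanged.

At order $\nu$, the terms in $p_{ab}/(q_aq_b)$ cancel between $s_as_b$ and $I_{ab}+I_{ba}$. Since $\lambda_a\simeq\nu(q_c^2-q_b^2)$ and $\lambda_b\simeq\nu q_b^2$, the terms containing both $q_b$ and $q_c$ combine to
$$4p_{bc}\lambda_b\Big(\frac{\lambda_a}{q_c(q_b+q_c)}+\frac{\lambda_b}{q_bq_c}\Big)\simeq4\nu\,p_{bc}\lambda_b.$$
The other terms associated with $b$ are $2\nu$ times
$$\lambda_a\Big[U_b(k_a+k_c)-\frac{p_{ab}k_b}{k_a}\Big]-p_{bc}\Big[(\lambda_b+\lambda_c)\frac{k_b}{k_c}+2\lambda_b\frac{k_c}{k_b}\Big]+\lambda_b\frac{p_{bc}^2+k_b^2k_c^2}{k_bk_c}.$$
Adding the terms with $a$ and $b$ interchanged gives (E4), with
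$$Q^1=2(\lambda_aB_a+\lambda_bB_b),$$
$$B_b=\frac{(p_{bc}+k_bk_c)^2-2p_{bc}(k_b^2+k_c^2)}{k_bk_c}+(k_b+k_c-k_a)\Big(\frac{p_{ab}}{k_b}+\frac{p_{ac}}{k_c}\Big). \tag{A.3}$$

With $k_1=1$, both inputs of $T_3$ have $B=-\kappa+\frac32\kappa^2-\frac14\kappa^3$. In $T_1$ the input $-\mathbf k_2$ has $B=\frac14\kappa^4$, and the input $\mathbf k_3$ has $B=\kappa+\frac12\kappa^2-\frac54\kappa^3$. These values give $Q_\alpha$ and $Q_\beta$ in Section 4.2.
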